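\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\title[A short proof of interior electroneutrality]{A Short Proof of Interior Electroneutrality in Nernst-Planck-Navier-Stokes Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Constantin, Ignatova and Lee that, under blocking or uniform selective boundary conditions, the long time limit of the charge density in the Nernst-Planck-Navier-Stokes system vanishes away from the boundary as the Debye length tends to zero. One application of the second derivative test shows that every Boltzmann state in a domain $\Omega\subset\R^d$ obeys $|\rho(x)|\le 4d\epsilon\dist(x,\pa\Omega)^{-2}$. The argument uses no boundary condition, so all cases of the theorem follow at once. It also applies to any number of ionic species, with arbitrary masses.
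\end{abstract}

\maketitle

\section{Introduction}

An electrolyte at equilibrium carries its net charge in thin layers along the walls and is nearly neutral elsewhere. We are concerned with this property for the Nernst-Planck-Navier-Stokes (NPNS) system
\begin{gather}
\pa_t c_i+u\cdot\na c_i=D_i\dv(\na c_i+z_ic_i\na\Phi),\qquad i=1,\dots,m,\label{np}\\
-\epsilon\D\Phi=\rho=\sum_{i=1}^m z_ic_i,\label{poisson}\\
\pa_t u+u\cdot\na u-\nu\D u+\na p=-\kappa\rho\na\Phi,\qquad \dv u=0,\label{nse}
\end{gather}
posed in a smooth, bounded, connected domain $\Omega\subset\R^d$, $d=2,3$. The unknowns are the concentrations $c_i\ge0$, the potential $\Phi$, the velocity $u$ and the pressure $p$. The valences $z_i$ are nonzero integers, and $D_i,\nu,\kappa,\epsilon$ are positive constants. The Debye length is proportional to $\sqrt\epsilon$.

On $\pa\Omega$ we impose $u=0$ and $\Phi=W$, with $W=W(x)$ smooth. The ions obey either the blocking conditions
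\[
(\textbf{BL})\qquad n\cdot(\na c_i+z_ic_i\na\Phi)=0\ \text{ on }\pa\Omega,
\]
with $n$ the outer normal, or the uniform selective conditions
\[
(\textbf{US})\qquad c_i=\gamma_i\ \text{ on }S_i,\qquad n\cdot(\na c_i+z_ic_i\na\Phi)=0\ \text{ on }\pa\Omega\setminus S_i .
\]
Here each $S_i$ is either empty or a portion of $\pa\Omega$ of positive surface measure, on which $\gamma_ie^{z_iW}$ is a positive constant. We regard (\textbf{BL}) as the case in which every $S_i$ is empty. A species with $S_i=\emptyset$ conserves its mass $I_i=\int_\Omega c_i\,dx$.

Constantin and Ignatova \cite{ci} proved that in two dimensions the solutions are global and relax to Boltzmann states. These are the steady states given by
\begin{equation}\label{pb}
c_i^*=a_ie^{-z_i\Phi^*},\qquad -\epsilon\D\Phi^*=\rho^*=\sum_{i=1}^m z_ic_i^*,
\end{equation}
with constants $a_i\ge0$. Three dimensional solutions that start near such a state are also global \cite{np3d}. Building on these works, Constantin, Ignatova and Lee \cite{cil} proved that
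\begin{equation}\label{main}
\lim_{\epsilon\to0}\lim_{t\to\infty}\sup_{x\in K}|\rho(x,t)|=0\qquad\text{for every compact }K\subset\Omega.
\end{equation}
Their theorem concerns two species with $z_1=1$, $z_2=-1$, and equal masses in the case (\textbf{BL}). They quote the limit in time, and their work lies in showing that $\rho^*\to0$. The obstacle is that the constant $a_i$ of a blocked species depends on $\Phi^*$ and on $\epsilon$. There are four cases, according to which species are blocked, and \cite{cil} treats each through its own variational problem, using boundary layer test functions and subharmonicity. More recently, Lyu and Lin \cite{ll} obtained boundary layer expansions, with exponential interior decay, for Robin data that are constant on each boundary component. Their proof uses rescaling and moving planes, and assumes global neutrality in the blocking case.

We prove \eqref{main} without any information on the constants $a_i$. Theorem~\ref{bound} says that every solution of \eqref{pb} obeys $|\rho^*(x)|\le4d\epsilon\dist(x,\pa\Omega)^{-2}$. Its proof takes a few lines and replaces all of Section~2 of \cite{cil}. As a consequence, in Theorem~\ref{time} we have
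\begin{equation}\label{rate}
\lim_{t\to\infty}\sup_{x\in K}|\rho(x,t)|\le\frac{4d\,\epsilon}{\dist(K,\pa\Omega)^2},
\end{equation}
regardless of the initial and boundary data. The separate results of \cite{cil} on general Dirichlet and on electroneutral boundary conditions are not discussed here.

The method is a classical one: comparison with a barrier that blows up on a sphere. It is the device of Ahlfors' proof of the Schwarz lemma \cite{ahlfors} and of the estimates of Keller \cite{keller57} and Osserman \cite{osserman}. Keller had applied it to a charged gas in a container \cite{keller56}, and for one species Theorem~\ref{bound} is this classical estimate. The observation added here is that, if the barrier is normalized at the point where $\rho^*$ is to be estimated, then all species satisfy the same inequality, whatever the sign of their charge. The sum of these inequalities involves only $\rho^*$, and the $a_i$ never appear.

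\section{Electroneutrality of Boltzmann States}\label{steady}

In this section $\Omega$ may be any bounded open subset of $\R^d$, $d\ge2$, and no boundary condition is imposed.

\begin{thm}\label{bound}
Let $\epsilon>0$, let $a_1,\dots,a_m\ge0$ be arbitrary constants, and let $\Phi^*\in C^2(\Omega)$ solve \eqref{pb}. Then
\begin{equation}\label{universal}
|\rho^*(x)|\le\frac{4d\,\epsilon}{\dist(x,\pa\Omega)^2}\qquad\text{for all }x\in\Omega.
\end{equation}
\end{thm}

\begin{proof}
Changing the signs of $\Phi^*$ and of all the $z_i$ preserves \eqref{pb} and changes the sign of $\rho^*$, so it is enough to bound $\rho^*$ from above. Take $x$ as the origin and let $0<r<\dist(0,\pa\Omega)$. On the ball $B=\{|y|<r\}$, the function $b(y)=-2\log(1-|y|^2/r^2)$ satisfies
\[
b\ge b(0)=0,\qquad \D b=\frac{4}{r^2}\left(d-(d-2)\frac{|y|^2}{r^2}\right)e^{b}\le\frac{4d}{r^2}\,e^{b}.
\]
Since $b\to+\infty$ at $\pa B$, the function $\Phi^*+b$ attains its minimum over $B$ at some $y\in B$. There its Laplacian is nonnegative, so
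\begin{equation}\label{upper}
\rho^*(y)=-\epsilon\D\Phi^*(y)\le\epsilon\D b(y)\le\frac{4d\,\epsilon}{r^2}\,e^{b(y)}.
\end{equation}
Minimality also gives $\Phi^*(0)-\Phi^*(y)\ge b(y)\ge0$. Now
\[
c_i^*(y)=c_i^*(0)\,e^{z_i(\Phi^*(0)-\Phi^*(y))},
\]
and the exponential is at least $e^{b(y)}$ if $z_i\ge1$, and at most $1\le e^{b(y)}$ if $z_i<0$. In both cases $z_ic_i^*(y)\ge e^{b(y)}z_ic_i^*(0)$. Summing over $i$,
\begin{equation}\label{lower}
\rho^*(y)\ge e^{b(y)}\rho^*(0).
\end{equation}
By \eqref{upper} and \eqref{lower}, $\rho^*(0)\le4d\epsilon/r^2$. It remains to let $r\to\dist(0,\pa\Omega)$.
\end{proof}

The four equilibrium theorems of \cite{cil} (Theorems 1--4 in the arXiv version) are contained in the following statement.

\begin{cor}\label{four}
For each $\epsilon>0$ let $\Phi^*_\epsilon\in C^2(\Omega)$ solve $-\epsilon\D\Phi_\epsilon^*=\rho_\epsilon^*=\sum_iz_ic_{i,\epsilon}^*$, where for each $i$ either
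\[
c_{i,\epsilon}^*=\frac{e^{-z_i\Phi_\epsilon^*}}{Z_i}\qquad\text{or}\qquad
c_{i,\epsilon}^*=I_i\,\frac{e^{-z_i\Phi_\epsilon^*}}{\int_\Omega e^{-z_i\Phi_\epsilon^*}\,dx},
\]
with $Z_i,I_i>0$. Then $\rho_\epsilon^*\to0$ uniformly on compact subsets of $\Omega$ as $\epsilon\to0$.
\end{cor}

\begin{proof}
For each $\epsilon$, both expressions are constant multiples of $e^{-z_i\Phi_\epsilon^*}$, so \eqref{universal} applies.
\end{proof}

\begin{rem}
In two dimensions the constant in \eqref{universal} cannot be lowered. Take $\Omega=B$, $\Phi^*=-b$, and one species with $z_1=1$ and $a_1=8\epsilon/r^2$. This is a solution of \eqref{pb}, and equality holds at the center.
\end{rem}

\section{Interior Electroneutrality in the Long Time Limit}

We return to the time dependent problem, in the setting of the introduction. The next theorem contains Theorems 5 and 6 of \cite{cil}, together with their three dimensional version.

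\begin{thm}\label{time}
Let $(c_i,\Phi,u)$ be a global strong solution of the NPNS system with \textup{(\textbf{BL})} or \textup{(\textbf{US})} boundary conditions. If $d=2$, let the initial data be arbitrary, with $0\le c_i(0)\in H^1(\Omega)$, $u(0)\in H_0^1(\Omega)^2$ and $\dv u(0)=0$. If $d=3$, let the solution be one of the small perturbations of a Boltzmann state constructed in \cite{np3d}.

Then, for every compact $K\subset\Omega$, the limit in \eqref{rate} exists and \eqref{rate} holds. In particular, if $\delta>0$ and $\epsilon\le\delta\dist(K,\pa\Omega)^2/(8d)$, there is a time $t_\epsilon$ such that $\sup_{K}|\rho(\cdot,t)|\le\delta$ for $t\ge t_\epsilon$. Hence \eqref{main} holds, even if the data vary with $\epsilon$.
\end{thm}

By Theorem~\ref{bound}, all that is needed is a solution of \eqref{pb} such that, at fixed $\epsilon$,
\begin{equation}\label{conv}
\lim_{t\to\infty}\sup_{x\in K}|c_i(x,t)-c_i^*(x)|=0,\qquad i=1,\dots,m.
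\end{equation}
This relaxation is taken from \cite{ci,np3d} in \cite{cil}, where the passage to the uniform norm is left to the reader. Granting it, the proof is already finished. For completeness we derive \eqref{conv} from the following two facts of the existence theory. Both concern a fixed $\epsilon$, and from now on constants may depend on $\epsilon$ and on the solution.

\smallskip
\noindent{\bf Uniform bounds} (\cite[Sections 3--4]{ci} for $d=2$, \cite[Sections 3--4]{np3d} for $d=3$). The solutions in Theorem~\ref{time} obey
\begin{equation}\label{bounds}
\sup_{t\ge1}\Big(\sum_i\|c_i(t)\|_{L^{12}}+\|u(t)\|_{H^1}\Big)<\infty .
\end{equation}
(For $d=2$ the bound on $u$ is the usual one for a force bounded in $L^2$ \cite{cf}. In \cite{ci}, $\gamma_i$ and $W$ are separately constant on $S_i$; like \cite{cil}, we use these estimates with (\textbf{US}) in the form given in \cite{np3d}.) By \eqref{poisson} and elliptic regularity, $\Phi(t)$ is then bounded for $t\ge1$ in $W^{2,12}(\Omega)$, which embeds compactly in $C^1(\overline\Omega)$.

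\smallskip
\noindent{\bf Energy balance} (\cite[Theorem 1]{ci}, \cite[Section 2.2]{np3d}). Call a solution $\Phi^*\in W^{2,12}(\Omega)$ of \eqref{pb} \emph{admissible} if $\Phi^*=W$ on $\pa\Omega$, all $a_i$ are positive, and $a_i=\gamma_ie^{z_iW}|_{S_i}$ whenever $S_i\neq\emptyset$. Such states exist, since for given $a_i$ this is a Dirichlet problem with a monotone nonlinearity. Put $h(s)=s\log s-s+1$ and $q_i=(c_ie^{z_i\Phi})^{1/2}$. Relative to any admissible state, the energy
\[
\mathcal E=\int_\Omega\Big(\frac{|u|^2}{2\kappa}+\sum_i c_i^*\,h\Big(\frac{c_i}{c_i^*}\Big)+\frac\epsilon2|\na(\Phi-\Phi^*)|^2\Big)dx\ge0
\]
satisfies
\begin{equation}\label{energy}
\frac{d\mathcal E}{dt}=-\int_\Omega\Big(\frac\nu\kappa|\na u|^2+4\sum_iD_ie^{-z_i\Phi}|\na q_i|^2\Big)dx .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{time}]
We prove \eqref{conv}. A blocked species of zero mass vanishes identically, so we set $a_i=0$ for it and remove it from the system.

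\smallskip
\noindent{\bf Step 1.} There is an admissible state such that $c_i(t)\to c_i^*$ in $L^1(\Omega)$.

\noindent This is the standard entropy argument; compare \cite{gg,ci}, and see \cite{abdo} for exponential rates. The right side of \eqref{energy} is integrable in time and $\Phi$ is bounded. Hence there are times $t_n\to\infty$ along which $\na u$ and all the $\na q_i$ tend to zero in $L^2$. By \eqref{bounds} and the Poincar\'e inequality, along a subsequence
\[
u(t_n)\to0\ \text{ in }L^2,\qquad \Phi(t_n)\to\Phi^*\ \text{ in }C^1(\overline\Omega),\qquad q_i(t_n)\to\sqrt{a_i}\ \text{ in }H^1,
\]
for some $\Phi^*\in W^{2,12}(\Omega)$ and constants $a_i\ge0$. Since $H^1\subset L^4$, it follows that $c_i(t_n)\to c_i^*=a_ie^{-z_i\Phi^*}$ in $L^2$. Passing to the limit in \eqref{poisson} gives \eqref{pb}, and $\Phi^*\in C^2(\Omega)$ by interior regularity. The state is admissible. Indeed, $\Phi^*=W$ on $\pa\Omega$; if $S_i\ne\emptyset$, then $a_i=\gamma_ie^{z_iW}|_{S_i}$ by convergence of the traces of $q_i$; and if $S_i=\emptyset$, then $a_i>0$ by conservation of mass.

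Now take $\mathcal E$ relative to this state, and recall that $(\sqrt s-1)^2\le h(s)\le(s-1)^2$. The upper bound gives $\mathcal E(t_n)\to0$, so $\mathcal E(t)\to0$ because $\mathcal E$ is nonincreasing. The lower bound then gives $\sqrt{c_i(t)}\to\sqrt{c_i^*}$ in $L^2$, which proves the claim.

\smallskip
\noindent{\bf Step 2.} The convergence is uniform on $K$.

\noindent Fix $i$ and let $w=c_i-c_i^*$. Since $\na c_i^*+z_ic_i^*\na\Phi^*=0$, equation \eqref{np} reads
\[
\pa_tw-D_i\D w=\dv F,\qquad F=D_iz_i(c_i\na\Phi-c_i^*\na\Phi^*)-c_iu .
\]
By \eqref{bounds} and $H^1\subset L^6$, both $w$ and $F$ are bounded in $L^4(\Omega)$ for $t\ge1$. Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ on $K$. Then $v=\chi w$, extended by zero to $\R^d$, solves
\[
\pa_tv-D_i\D v=f+\dv g,\qquad f=D_iw\D\chi-F\cdot\na\chi,\qquad g=\chi F-2D_iw\na\chi,
\]
with $f$ and $g$ bounded in $L^4(\R^d)$. We apply Duhamel's formula on $[t-\tau,t]$, where $0<\tau\le1$ and $t\ge2$. The heat kernel at time $s$ and its gradient have $L^{4/3}$ norms $Cs^{-d/8}$ and $Cs^{-1/2-d/8}$. Since $d\le3$,
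\begin{align*}
\|v(t)\|_{L^\infty}&\le C\tau^{-d/2}\|v(t-\tau)\|_{L^1}+C\int_0^\tau\big(s^{-d/8}+s^{-1/2-d/8}\big)\,ds\\
&\le C\tau^{-d/2}\|v(t-\tau)\|_{L^1}+C\tau^{1/8},
\end{align*}
with $C$ independent of $t$ and $\tau$. Letting $t\to\infty$, using Step~1, and then $\tau\to0$, we obtain \eqref{conv}.

\smallskip
Thus $\sup_K|\rho(\cdot,t)|\to\sup_K|\rho^*|$ as $t\to\infty$, and Theorem~\ref{bound} gives \eqref{rate}. For $\epsilon\le\delta\dist(K,\pa\Omega)^2/(8d)$ the right side of \eqref{rate} is at most $\delta/2$, and the remaining assertions follow.
\end{proof}

\begin{rem}
Under \textup{(\textbf{BL})} the total charge $\sum_iz_iI_i$ is conserved, and we have not assumed that it is zero. If it is not, \eqref{universal} shows that the excess charge of the limiting state collects at the boundary as $\epsilon\to0$.
\end{rem}

\end{document}
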